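\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\numberwithin{equation}{section}
\begin{document}
\title[Polynomial growth of colored Jones polynomials]
{Polynomial growth of colored Jones polynomials by elementary calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hikami and Murakami found the leading term of the $N$-dimensional colored Jones polynomial at $\exp(c/N)$ for the figure-eight knot and for torus knots, when $c$ is a smallest logarithm of a zero of the Alexander polynomial.
We give short proofs of both formulas, with bounded error terms.
In each case we compare the terms of the standard finite sum with integrals over intervals of length one.
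Neither contour integration nor Laplace's method is needed.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For a knot $K$ and an integer $N\ge2$, we write $J_N(K;q)$ for the colored Jones polynomial attached to the irreducible representation of $sl(2;\C)$ of dimension $N$, with value $1$ on the unknot.
The growth of $J_N\bigl(K;\exp(c/N)\bigr)$ as $N\to\infty$ depends on the complex number $c$.
For $c=2\pi\I$ it is the subject of the volume conjecture of R.~Kashaev, H.~Murakami and J.~Murakami \cite{Kashaev,MM}, which predicts exponential growth for hyperbolic knots.
For $c$ near $0$ the sequence tends to $1/\Delta(K;\exp c)$, where $\Delta$ is the Alexander polynomial.
This is due to H.~Murakami \cite{Murakami07} for the figure-eight knot and to S.~Garoufalidis and T.~Le \cite{GL} in general.
\par
K.~Hikami and H.~Murakami \cite[Theorems~1.1 and~1.2]{HM} discovered that at the zeroes of $\Delta(K;\exp c)$ nearest to $c=0$ the sequence grows like $N^{2/3}$ for the figure-eight knot and like $N^{1/2}$ for torus knots.
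Our aim is to give simple proofs of their two theorems, in the following slightly sharper forms.

\begin{thm}\label{thm:figure8}
Denote the figure-eight knot by $E$, and let $\xi:=\log\bigl((3+\sqrt5)/2\bigr)$.
For every $N$ we have
\begin{equation*}
  -7
  \le
  J_N\left(E;\exp\left(\frac{\xi}{N}\right)\right)
  -\frac{\Gamma(1/3)}{(3\xi)^{2/3}}N^{2/3}
  \le1.
\end{equation*}
\end{thm}

\begin{thm}\label{thm:torus}
Denote by $T(a,b)$ the torus knot given by coprime integers $a,b\ge2$.
As $N\to\infty$ we have
\begin{equation*}
  J_N\left(T(a,b);\exp\left(\frac{2\pi\I}{abN}\right)\right)
  =
  e^{-\pi\I/4}\,
  \frac{\sin(\pi/a)\sin(\pi/b)}{\sqrt2\,\sin\bigl(\pi/(ab)\bigr)}\,N^{1/2}
  +O(1).
\end{equation*}
\end{thm}

The coefficients of $N^{2/3}$ and $N^{1/2}$ are non-zero, so the asymptotic equivalences stated in \cite{HM} follow.
\par
For the figure-eight knot, the proof in \cite{HM} truncates a sum, estimates the discarded part, approximates the rest by an iterated integral, and applies Laplace's method at a degenerate critical point.
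Recently H.~Fang \cite[Section~5]{Fang} studied critical asymptotics of this kind in arbitrary rank and obtained Airy-type profiles with error estimates, so we do not claim the order of the error in Theorem~\ref{thm:figure8} as new.
Our proof multiplies an elementary inequality for $\cosh$ and integrates the result.
It involves no truncation and no passage to a limit.
\par
For torus knots, the proof in \cite{HM} starts from the contour integral that R.~Kashaev and O.~Tirkkonen \cite{KT} derived from H.~Morton's formula \cite{Morton}.
The contour is moved as in \cite{Murakami04}, and one then has to deal with a pole lying exactly at the saddle point.
The later paper \cite{HM2} refers to \cite{HM} for this case.
That method also gives expansions to all orders and for other values of $c$, which we do not consider.
We observe instead that at the point in question Morton's sum is, up to $O(1)$, half of a quadratic Gauss sum with a weight that vanishes at one end.
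Because of this zero the sum can be turned into a Fresnel integral term by term.
\par
The only results we quote are the standard finite sums \eqref{eq:Habiro} and \eqref{eq:Morton} for the colored Jones polynomials, on which \cite{HM} also rests, and the value \eqref{eq:Fresnel} of the Fresnel integral.
Whenever we put $q=\exp z$, the power $q^s$ means $\exp(sz)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Figure-eight knot}
We begin with Theorem~\ref{thm:figure8}.
The formula of K.~Habiro \cite{Habiro} and T.~Le (see \cite{Masbaum} for a proof) reads
\begin{equation}\label{eq:Habiro}
  J_N(E;q)=\sum_{k=0}^{N-1}\prod_{j=1}^{k}\left(q^N+q^{-N}-q^j-q^{-j}\right).
\end{equation}
Put $h:=\xi/N$ and $f(y):=3-2\cosh y$.
Note that $2\cosh\xi=3$ and $\xi=0.96\ldots$.
Then
\begin{equation*}
  J_N(E;e^h)=\sum_{k=0}^{\infty}P_k,
  \qquad\text{where}\quad
  P_k:=\prod_{j=1}^{k}f(jh),
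\end{equation*}
because for $k\ge N$ the product $P_k$ contains the factor $f(\xi)=0$.
We compare $P_k$ with the function $w(t):=\exp(-h^2t^3/3)$.

\begin{lem}\label{lem:product}
For every integer $k\ge0$ we have
\begin{equation*}
  P_k\le w(t)\quad\text{if $0\le t\le k$},
  \qquad
  P_k\ge(1-2h^4t^5)\,w(t)\quad\text{if $t\ge k+1$}.
\end{equation*}
\end{lem}

\begin{proof}
Let $0\le y\le\xi$.
Then $f(y)\ge0$, and the Taylor series of $\cosh$ gives $1-y^2-y^4/3\le f(y)\le1-y^2$, since $y<1$.
Using $1\pm y^2\le e^{\pm y^2}$ and $e^{y^2}<3$, we get
\begin{equation*}
  1\ge f(y)e^{y^2}\ge(1-y^2)(1+y^2)-y^4=1-2y^4.
\end{equation*}
Put $\rho_k:=P_k\exp\bigl(h^2(1^2+\dots+k^2)\bigr)$, the product of the numbers $f(y)e^{y^2}$ for $y=h,2h,\dots,kh$.
Since $\prod(1-\delta_j)\ge1-\sum\delta_j$ for $\delta_j\in[0,1]$, we obtain
\begin{equation*}
  \max\{0,\,1-2h^4k^5\}\le\rho_k\le1
\end{equation*}
for $k<N$.
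This also holds for $k\ge N$, where $\rho_k=0$ and $2h^4k^5\ge2\xi^4>1$.
The lemma now follows from $k^3/3\le1^2+\dots+k^2\le(k+1)^3/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:figure8}]
Integrate the first inequality of Lemma~\ref{lem:product} over $[k-1,k]$ for $k\ge1$, and the second over $[k+1,k+2]$ for $k\ge0$.
Summing over $k$, and using $P_0=1$ and $\int_0^1w(t)\,dt\le1$, we find
\begin{equation*}
  -1-2\int_0^\infty h^4t^5w(t)\,dt
  \le
  J_N(E;e^h)-\int_0^\infty w(t)\,dt
  \le1.
\end{equation*}
The substitution $u=h^2t^3/3$ evaluates both integrals:
\begin{equation*}
  \int_0^\infty h^4t^5w(t)\,dt=\int_0^\infty3ue^{-u}\,du=3,
  \qquad
  \int_0^\infty w(t)\,dt=\frac{\Gamma(1/3)}{(3h)^{2/3}}.
\end{equation*}
Since $h=\xi/N$, the theorem is proved.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torus knots}
We turn to Theorem~\ref{thm:torus}.
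Morton's formula \cite{Morton}, in the normalization of \cite[\S~1]{Murakami04} and \cite{HM}, is
\begin{equation}\label{eq:Morton}
  J_N\bigl(T(a,b);q\bigr)
  =
  \frac{q^{-ab(N^2-1)/4}}{q^{N/2}-q^{-N/2}}
  \sum_{k}
  q^{abk^2+ak}\left(q^{bk+1/2}-q^{-bk-1/2}\right),
\end{equation}
where $k$ runs from $-(N-1)/2$ to $(N-1)/2$ in steps of one.
\par
In this section we put $h:=2\pi/N$ and $M:=\floor{N/2}$, and the index $m$ runs over the half-integers $\frac12,\frac32,\dots,M-\frac12$.
We will deduce the theorem from the following estimate.

\begin{prop}\label{prop:Gauss}
Let $g$ be a fixed smooth function on $[0,\pi]$ with $g(\pi)=0$.
Then
\begin{equation*}
  \sum_m g(hm)\,e^{\I hm^2}
  =
  g(0)\,e^{\pi\I/4}\sqrt{N/8}+O(1)
  \qquad(N\to\infty).
\end{equation*}
\end{prop}

\begin{rem}
Approximating such sums by integrals is a classical idea.
See van der Corput's lemma \cite[Lemma~4.8]{Titchmarsh} and D.~H.~Lehmer's analysis of incomplete Gauss sums by Fresnel integrals \cite{Lehmer}.
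The division by a sine in the proof below is a variant of the device behind the Kusmin--Landau inequality \cite[Theorem~2.1]{GK}.
We do not use any of these results.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:torus}, assuming Proposition~\ref{prop:Gauss}]
Put $q=\exp\bigl(\I h/(ab)\bigr)$ in \eqref{eq:Morton}.
The denominator becomes $2\I\sin\bigl(\pi/(ab)\bigr)$.
There are $N$ terms, $|q|=1$, and the factors $q^{ab/4}$ and $q^{\pm1/2}$ are $1+O(1/N)$.
So replacing these factors with $1$ causes an error $O(1)$.
After that the term $k=0$, if present, vanishes, and we combine the terms $k$ and $-k$:
\begin{multline*}
  2\I\sin\left(\frac{\pi}{ab}\right)J_N\bigl(T(a,b);q\bigr)
  =
  \sum_{k}e^{\I h(k^2-N^2/4)}\,q^{ak}\left(q^{bk}-q^{-bk}\right)+O(1)
  \\
  =
  -4\sum_{k>0}e^{\I h(k^2-N^2/4)}
  \sin\left(\frac{hk}{a}\right)\sin\left(\frac{hk}{b}\right)+O(1).
\end{multline*}
For either parity of $N$, the positive values of $k$ are exactly the numbers $N/2-m$.
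For $k=N/2-m$ we have $hk=\pi-hm$ and $h(k^2-N^2/4)=hm^2-2\pi m$.
Since $e^{-2\pi\I m}=-1$, the last expression equals
\begin{equation*}
  4\sum_m g(hm)\,e^{\I hm^2}+O(1)
  \qquad\text{with}\quad
  g(x):=\sin\left(\frac{\pi-x}{a}\right)\sin\left(\frac{\pi-x}{b}\right).
\end{equation*}
By Proposition~\ref{prop:Gauss} this is $\sin(\pi/a)\sin(\pi/b)\,e^{\pi\I/4}\sqrt{2N}+O(1)$.
Dividing by $2\I\sin\bigl(\pi/(ab)\bigr)$, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gauss}]
The function $xg(x)$ vanishes at $0$ and $\pi$, which are simple zeroes of $\sin x$.
Hence
\begin{equation*}
  \varphi(x):=\frac{x\,g(x)}{\sin x}
\end{equation*}
is smooth on $[0,\pi]$, and $\varphi(x)=g(0)+x\psi(x)$ with $\psi$ smooth on $[0,\pi]$.
\par
Let $t=m+s$ with $|s|\le1/2$.
Then $ht\in[0,\pi]$, and uniformly in $m$ and $s$ we have $\varphi(ht)=\varphi(hm)+O(h)$ and $ht^2=hm^2+2hms+O(h)$.
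Therefore
\begin{equation*}
\begin{split}
  \int_{m-1/2}^{m+1/2}\varphi(ht)\,e^{\I ht^2}\,dt
  &=
  \varphi(hm)\,e^{\I hm^2}\int_{-1/2}^{1/2}e^{2\I hms}\,ds+O(h)
  \\
  &=
  g(hm)\,e^{\I hm^2}+O(h),
\end{split}
\end{equation*}
because the integral over $s$ equals $\sin(hm)/(hm)$.
Summing over $m$ and using $hM\le\pi$, we get
\begin{equation}\label{eq:sum}
  \sum_m g(hm)\,e^{\I hm^2}
  =
  g(0)\int_0^Me^{\I ht^2}\,dt
  +\int_0^M\psi(ht)\,ht\,e^{\I ht^2}\,dt
  +O(1).
\end{equation}
\par
Now $ht\,e^{\I ht^2}$ has the primitive $e^{\I ht^2}/(2\I)$, of absolute value $1/2$.
So integration by parts gives
\begin{gather*}
  \left|\int_0^M\psi(ht)\,ht\,e^{\I ht^2}\,dt\right|
  \le\max_{[0,\pi]}|\psi|+\frac12\int_0^\pi|\psi'(x)|\,dx
  \\
  \intertext{and}
  \left|\int_M^\infty e^{\I ht^2}\,dt\right|
  =\left|\int_M^\infty\frac{1}{ht}\,ht\,e^{\I ht^2}\,dt\right|
  \le\frac1{hM}<1.
\end{gather*}
Thus, up to $O(1)$, the right hand side of \eqref{eq:sum} is $g(0)$ times the Fresnel integral
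\begin{equation}\label{eq:Fresnel}
  \int_0^\infty e^{\I ht^2}\,dt
  =\frac{e^{\pi\I/4}}{2}\sqrt{\frac{\pi}{h}}
  =e^{\pi\I/4}\sqrt{N/8},
\end{equation}
as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
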